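\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}

\begin{document}
\title[Second Laplacian eigenvalue on projective space]{The second Laplacian eigenvalue on real projective space: sharp bounds and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim conjectured that, among conformally round metrics of given volume on $\RP^n$, the second nonzero eigenvalue of the Laplacian is largest in the limit where a round sphere splits off from a round projective space. We prove this conjecture for $n=3$ and $n=4$, and disprove it for every $n\geq 17$. We also find what replaces it in high dimensions. With the volume fixed at its round value, the supremum of the eigenvalue is $2n+2+4n^{-2}+O(n^{-3})$, whereas the conjecture predicts an exponentially small excess over $2n+2$. The upper bounds come from folded sphere-valued trial maps, which in high dimensions are flattened along the crease.
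\end{abstract}

\maketitle

\section{\bf Introduction and results}
Let $g_0$ be the metric of curvature $1$ on the real projective space $\RP^n$. Its volume is $\sigma_n/2$, where $\sigma_n$ is the volume of the unit sphere $S^n$. For a smooth metric $g$ conformal to $g_0$, we write $\Vol(g)$ for the volume and list the eigenvalues of the Laplacian, with multiplicity, as
\[
0=\lambda_0(g)<\lambda_1(g)\leq\lambda_2(g)\leq\cdots.
\]
By work of Li and Yau \cite{LY82} and El Soufi and Ilias \cite{EI86}, the scale invariant quantity $\lambda_1(g)^{n/2}\Vol(g)$ is largest for $g_0$, whose first eigenvalue is $2n+2$. We measure the second eigenvalue against this maximum, by setting
\[
\cR(g)=\frac{\lambda_2(g)^{n/2}\Vol(g)}{(2n+2)^{n/2}\,\sigma_n/2},\qquad \cR_n=\sup_{g\in[g_0]}\cR(g).
\]
Attaching a round sphere to $(\RP^n,g_0)$, as in Colbois and El Soufi \cite[Theorem B]{CE03}, shows that
\begin{equation}\label{bubble}
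\cR_n\geq 1+\theta_n,\qquad\text{where}\quad \theta_n=2\Big(\frac{n}{2n+2}\Big)^{n/2}.
\end{equation}
Nadirashvili and Penskoi \cite{NP18} proved that equality holds when $n=2$. Kim \cite[Conjecture 3]{K24} conjectured that for every $n\geq3$ and every $g\in[g_0]$,
\begin{equation}\label{conj}
\cR(g)<1+\theta_n,
\end{equation}
and proved the weaker inequality $\cR(g)<2$. To our knowledge, that inequality has not been improved, and the conjecture has not been decided in any dimension.

\subsection{\bf Dimensions 3 and 4}
Our first result confirms the conjecture in the two lowest dimensions.

\begin{theorem}\label{thmlow}
Inequality \eqref{conj} holds for $n=3$ and $n=4$. That is, every metric $g$ conformal to $g_0$ satisfies
\begin{align*}
\lambda_2(g)\Vol(g)^{2/3}&<\big((16\sqrt2+6\sqrt3)\pi^2\big)^{2/3} &&\text{on }\RP^3,\\
\lambda_2(g)\Vol(g)^{1/2}&<4\pi\sqrt{11} &&\text{on }\RP^4.
\end{align*}
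\end{theorem}

Both constants are optimal, in view of \eqref{bubble}.

\subsection{\bf Higher dimensional projective spaces}
In general dimensions, we replace the constant $2$ in Kim's bound by one that tends to $1$.

\begin{theorem}\label{thmupper}
There is an absolute constant $C$ such that
\[
\cR_n\leq 1+\frac1{n^2}+\frac C{n^3}\qquad\text{for all } n\geq3.
\]
\end{theorem}

The number $\theta_n$ decays exponentially, so the conjecture suggests that the term $n^{-2}$ is a defect of the proof. The next theorem shows that it is not.

\begin{theorem}\label{thmlower}
If $n\geq17$, then
\[
\cR_n>1+\frac1{n^2}>1+\theta_n .
\]
In particular, conjecture \eqref{conj} is false in each of these dimensions.
\end{theorem}

Together, the two theorems give
\[
\sup\big\{\lambda_2(g): g\in[g_0],\ \Vol(g)=\Vol(g_0)\big\}=2n+2+\frac4{n^2}+O\Big(\frac1{n^3}\Big).
\]
The upper bound previously known for this supremum was $2n+2+4\log2+o(1)$.

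\begin{rem}
Our arguments do not decide whether \eqref{conj} holds for $5\leq n\leq16$, and we do not claim that $17$ is the first dimension in which it fails.
\end{rem}

\subsection{\bf Related work}
Folding across a spherical cap was introduced by Nadirashvili \cite{N02} and developed by Girouard, Nadirashvili and Polterovich \cite{GNP09} and Petrides \cite{P14}. Our starting point is Kim's sharp bound for $\lambda_2$ on $S^n$ \cite{K22}, which draws on Freitas and Laugesen \cite{FL20}. There, a degree argument makes \emph{all} components of one folded map into valid trial functions, and the resulting inequalities are summed before H\"older's inequality is applied. Kim \cite{K24} carried this method to $\RP^n$ through the Veronese embedding. Karpukhin and Stern \cite{KS20}, for surfaces, and Eddaoudi and Girouard \cite{EG25}, in all dimensions, used folding to bound $\lambda_2$ in terms of conformal volume. These bounds charge each side of the fold with the full conformal volume, which is the source of the factor $2$.

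Two recent papers obtain sharp bounds for $\lambda_2$ on the $2$-torus by folding. Pigazzini \cite{Pi26} estimates the two sides of the fold by a truncated conformal area, and we use the same truncation for Theorem \ref{thmlow}. Kang \cite{Ka26} lowers the energy of a trial map by reparametrizing its domain, and a reparametrization also enters our proof of Theorem \ref{thmupper}.

On $\RP^2$, Karpukhin \cite{Kar21} showed that attaching spheres is optimal for every eigenvalue. A strict gain over such degenerate configurations, as in Theorem \ref{thmlower}, is the type of hypothesis under which maximizers are constructed in higher dimensions; see Petrides \cite{P22} and Vinokurov \cite{V26}.

\section{\bf Proof of Theorem \ref{thmlow} and Theorem \ref{thmupper}}

\subsection{\bf Overview of proofs}
As in \cite{K22,K24}, we embed $\RP^n$ in a sphere, fold that sphere, and apply a M\"obius transformation. Some member of the resulting family has all its components orthogonal to the first two eigenfunctions. We have no control over which member it is, and so we must bound the $n$-energy of the whole family.

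For $n=3,4$, a comparison lemma for quadratic forms reduces this task to an inequality in one variable. For large $n$, the crease of the fold costs too much energy. We therefore flatten the fold in a band around the equator, and remove most of the resulting shear by a diffeomorphism of $\RP^n$. Neither change disturbs the reflection symmetry required by the degree argument.

\subsection{First eigenfunctions on projective space}
We regard functions on $\RP^n$ as even functions of $x=(x_0,\dots,x_n)\in S^n$, and write $\E$ for the mean value with respect to $g_0$. Matrices carry the Frobenius inner product and norm. The trace-free symmetric matrices of order $n+1$ form a space of dimension $N=n(n+3)/2$. Let $\B$ be its open unit ball and $\Sp$ its unit sphere. The Veronese embedding
\[
\Phi:\RP^n\to\Sp,\qquad \Phi(x)=\gamma\Big(xx^T-\frac{I}{n+1}\Big),\qquad \gamma=\sqrt{\frac{n+1}n},
\]
is minimal and induces the metric $2\gamma^2g_0$. For $v\in\Sp$, the function
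\[
y_v=v\cdot\Phi=\gamma\, x^Tvx
\]
is a first eigenfunction of $g_0$, with $|y_v|\leq1$, $\E y_v=0$ and $\E y_v^2=1/N$.

When $v=\Phi(1,0,\dots,0)$ we have $y_v=1-\gamma^2z$, where $z=1-x_0^2$. The variable $z$ is distributed on $(0,1)$ with density
\begin{equation}\label{density}
C_n\, z^{n/2-1}(1-z)^{-1/2},\qquad\text{where } C_3=\tfrac2\pi,\quad C_4=\tfrac34,\quad C_n\leq \tfrac n2 .
\end{equation}
This choice of $v$ is extremal in the following sense. The proof varies the coefficients of the quadratic form, in the spirit of Sz\'ekely and Bakirov \cite{SB03}.

\begin{lemma}[Comparison of directions]\label{direction}
If $F\in C^1[-1,1]$ and $F'$ is convex, then $\E F(y_v)\leq\E F(1-\gamma^2z)$ for all $v\in\Sp$.
\end{lemma}

\begin{proof}
After adding a small positive multiple of $y^3$ to $F(y)$, we may suppose that $F'$ is strictly convex. Put $X=(x_0^2,\dots,x_n^2)$. By diagonalizing $\gamma v$, we are led to maximize $J(b)=\E F(b\cdot X)$ under the constraints $\sum b_i=0$ and $\sum b_i^2=\gamma^2$.

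The vector $X$ has the Dirichlet distribution with all parameters equal to $1/2$. Weighting this distribution by $(n+1)X_i$ raises the $i$-th parameter by $1$. The result is the law of $(1-\beta)X+\beta e_i$, where $\beta$ is an independent $\mathrm{Beta}(1,\frac{n+1}2)$ variable. Thus
\[
\partial_iJ(b)=K_b(b_i),\qquad\text{where}\quad K_b(t)=\frac1{n+1}\,\E F'\big((1-\beta)\,b\cdot X+\beta t\big),
\]
and $K_b$ is strictly convex.

Suppose a maximizer has three entries with $b_i\geq b_j>b_k$. The flow
\[
\dot b_i=b_j-b_k,\qquad \dot b_j=b_k-b_i,\qquad \dot b_k=b_i-b_j
\]
preserves the constraints, and gives $b_i>b_j>b_k$ for small positive times. At those times
\[
\dot J=(b_j-b_k)K_b(b_i)-(b_i-b_k)K_b(b_j)+(b_i-b_j)K_b(b_k)>0
\]
by strict convexity, which contradicts maximality. Hence all entries except the largest coincide. The constraints now force $b=(1,-\frac1n,\dots,-\frac1n)$, up to order.
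\end{proof}

\subsection{M\"obius transformations}
For $a\in\B$, let
\[
T_a(Y)=a+\frac{(1-|a|^2)(Y+a)}{|Y+a|^2},\qquad Y\in\Sp,
\]
and for $|a|=1$ let $T_a$ be the constant map with value $a$. If $a=-\tanh(r/2)\,w$ with $r\geq0$ and $w\in\Sp$, then $T_a$ multiplies lengths by $(\cosh r-w\cdot Y\sinh r)^{-1}$. Any M\"obius transformation $M$ of $\Sp$ is some $T_a$ followed by an isometry, and we call $r$ the \emph{size} of $M$. The conformal factor of $M$ has range $[e^{-r},e^r]$, and so composing maps of sizes $r_1$ and $r_2$ gives a map of size at least $|r_1-r_2|$.

For a Lipschitz map $u:\RP^n\to\Sp$, define the energy density and the energy by
\[
e(u)=\Big(\frac{|du|_{g_0}^2}{2n+2}\Big)^{n/2},\qquad \cE(u)=\E\, e(u).
\]
Then
\[
e(M\circ\Phi)=\ell^{-n},\qquad\text{where}\quad \ell=\cosh r-y_w\sinh r .
\]
A M\"obius transformation cannot increase the volume of a closed minimal submanifold of a sphere \cite{EI86}, and therefore $\E\ell^{-n}\leq1$. We need more precise information. Put
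\[
p=e^{-r},\qquad d=\frac{(n+1)(1-p^2)}{2np},\qquad q=p+d,\qquad \eta=\frac dq,
\]
and
\[
s=\frac1{pq}-1=\frac{(n-1)(1-p^2)}{n+1+(n-1)p^2}=\frac{n-1}{n+1}\,\eta .
\]
Lemma \ref{direction} shows that
\begin{equation}\label{compare}
\E h(\ell)\leq\E h(p+dz)\qquad\text{if } h\in C^1(0,\infty)\text{ and $h'$ is concave}.
\end{equation}
In particular,
\begin{equation}\label{volume}
\E\ell^{-n}\leq V:=\E(p+dz)^{-n}=(1+s)^{n/2}\,\E(1-\eta z)^{(n-1)/2},
\end{equation}
where the last equality comes from the substitution $z\mapsto pz/(pz+q(1-z))$ in \eqref{density}.

On $[0,1]$, the function $(1+\eta)z(1-\eta z)$ is at most $1-\eta^2$ if $\eta\leq1/2$, and at most $3/4$ otherwise. Since $s\leq\eta\leq 1$ and $\eta\geq\tanh r$, it follows from \eqref{density} and \eqref{volume} that
\begin{equation}\label{decay}
\E\ell^{-n}\leq 2n\max\big(\sech^2r,\tfrac34\big)^{n/2-1}.
\end{equation}

\subsection{Profiles and folding}
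Given $v\in\Sp$, write the points of $\Sp\setminus\{\pm v\}$ as
\[
Y=v\tanh\xi+\omega\sech\xi,\qquad \xi\in\R,\quad \omega\in\Sp\cap v^\perp .
\]
In these coordinates the metric is $\sech^2\xi\,(d\xi^2+d\omega^2)$. By a \emph{profile} we mean a continuous piecewise linear function $\psi$ on $\R$ with $|\psi'|\leq1$, and with $|\psi'|=1$ near $\pm\infty$. Each profile defines a Lipschitz map
\[
G_{v,\psi}:\Sp\to\Sp,\qquad(\xi,\omega)\mapsto(\psi(\xi),\omega).
\]
The profile $\pm\xi+t$ gives a M\"obius transformation of size $|t|$. The profile
\[
\psi_t(\xi)=\min(\xi,\,2t-\xi),\qquad 0\leq t\leq\infty,
\]
gives the usual fold onto the cap $\{\xi\leq t\}$, which is the identity when $t=\infty$.

Let $R_v$ be reflection in the hyperplane $v^\perp$. The definitions imply
\begin{equation}\label{symmetry}
T_{R_va}\circ R_v=R_v\circ T_a,\qquad\text{and}\qquad G_{-v,\psi}=R_v\circ G_{v,\psi}\ \text{ if $\psi$ is even}.
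\end{equation}

\subsection{Orthogonality of trial functions}
We use the following degree lemma, for which a second proof can be found in \cite{K24}.

\begin{lemma}[Karpukhin and Stern {\cite[Lemma 4.2]{KS20}}]\label{degree}
Suppose $\phi:\partial(\overline\B\times\overline\B)\to S^{2N-1}$ is continuous, $\phi(a,b)=(a,0)$ when $|a|=1$, and $\phi(R_ba,-b)=(R_b\times R_b)\phi(a,b)$ when $|b|=1$. Then $\phi$ has nonzero degree.
\end{lemma}

The next proposition isolates the mechanism of \cite{K22,KS20}.

\begin{proposition}\label{family}
Let $u_{a,b}:\RP^n\to\Sp$ be Lipschitz maps that depend continuously in $L^1$ on $(a,b)\in\overline\B\times\overline\B$. Assume that
\begin{equation}\label{boundary}
u_{a,b}\equiv a\ \text{ when }|a|=1,\qquad u_{R_ba,-b}=R_b\circ u_{a,b}\ \text{ when }|b|=1.
\end{equation}
Then for each $g\in[g_0]$ there is a pair $(a,b)$ with $|a|<1$ and $\cR(g)\leq\cE(u_{a,b})$.
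\end{proposition}

\begin{proof}
Let $f$ be an eigenfunction for $\lambda_1(g)$, and put
\[
\Psi(a,b)=\Big(\int u_{a,b}\,dv_g,\ \int u_{a,b}\,f\,dv_g\Big).
\]
When $|a|=1$ this equals $(\Vol(g)a,0)$. If $\Psi$ never vanished, the boundary values of $\Psi/|\Psi|$ would have degree zero, contrary to Lemma \ref{degree}. So for some $(a,b)$ with $|a|<1$, each component of $u=u_{a,b}$ is orthogonal to $1$ and $f$.

Add the Rayleigh inequalities for these $N$ components. Using $|u|=1$ and then H\"older's inequality, we find
\[
\lambda_2(g)\Vol(g)\leq\int|du|_g^2\,dv_g\leq\Big(\int|du|_g^n\,dv_g\Big)^{2/n}\Vol(g)^{1-2/n}.
\]
The last integral is conformally invariant, and so equals $(2n+2)^{n/2}(\sigma_n/2)\,\cE(u)$.
\end{proof}

From now on we write $v=b/|b|$ and $t=1/|b|-1$, with $t=\infty$ when $b=0$. Our first family is
\begin{equation}\label{plain}
u_{a,b}=T_a\circ G_{v,\psi_t}\circ\Phi .
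\end{equation}
It satisfies \eqref{boundary} by \eqref{symmetry}, since $\psi_0$ is even.

Continuity in $L^1$ follows from dominated convergence, and only two limits need comment. If $b\to0$ and $v\to v_0$, then each point other than $v_0$ is eventually fixed by the fold. If $a\to a_0\in\Sp$, then $T_a\to a_0$ locally uniformly away from $-a_0$. For any profile $\psi$, the set $G_{v,\psi}^{-1}(-a_0)$ lies in a great circle, and so its preimage under $\Phi$ has measure zero.

\subsection{Rayleigh quotient estimate in dimensions 3 and 4}
The following inequality is proved in the appendix. It is the analogue for $\RP^3$ and $\RP^4$ of Pigazzini's truncated area estimate for tori \cite{Pi26}.

\begin{proposition}[Truncated volume]\label{truncated}
Let $n\in\{3,4\}$ and $c=1-\theta_n$. For all $r>0$ and $w\in\Sp$,
\[
\E(\ell^{-n}-c)_+<\theta_n .
\]
\end{proposition}

For $r=0$ the two sides are equal.

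\begin{proof}[Proof of Theorem \ref{thmlow}]
On each side of the fold, the map \eqref{plain} is a M\"obius transformation composed with $\Phi$. Let $\ell$ and $\tilde\ell$ be the functions belonging to these two transformations. Almost everywhere,
\[
e(u_{a,b})\leq\max(\ell^{-n},\tilde\ell^{-n})\leq c+(\ell^{-n}-c)_++(\tilde\ell^{-n}-c)_+ .
\]
If either transformation has positive size, then $\cE(u_{a,b})<c+2\theta_n=1+\theta_n$. Otherwise $\cE(u_{a,b})=1$. Now apply Proposition \ref{family}.
\end{proof}

\subsection{Trial functions in high dimensions}
The family \eqref{plain} gives $\cR_n\leq2$, and so in proving Theorem \ref{thmupper} we may assume that $n$ is large. We will choose two small absolute constants, first $r_0\in(0,1)$ and then $\delta>0$. The letter $C$ denotes constants independent of $n,r_0,\delta$. Constants implied by the notation $O(\cdot)$ may depend on $r_0$ and $\delta$. All constants are independent of $(a,b)$.

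\subsubsection*{Flattened profiles}
For $t\geq\delta$ we keep the profile $\psi=\psi_t$ and set $\kappa=0$. For $t\leq\delta$, put
\[
\tau=t/\delta,\qquad\kappa=1-\tau^2 .
\]
Let $\tilde\psi_t$ be the profile that equals $\tau\xi$ on $[-\delta,\delta]$, has slope $1$ to the left of this interval, and has slope $-1$ to the right. With $r$ denoting the size of $T_a$, we use
\[
\psi=\begin{cases}\tilde\psi_t,& r\leq1,\\ (2-r)\tilde\psi_t+(r-1)\psi_t,&1\leq r\leq2,\\ \psi_t,&2\leq r\leq\infty.\end{cases}
\]
The definitions agree at $t=\delta$, and $\psi$ is even when $t=0$. For all $t\leq\delta$ we have $\psi(0)=0$, and $\psi$ has constant slope $\pm1$ on each side of $[-\delta,\delta]$.

\subsubsection*{Reparametrization}
On $\R^{n+1}$, define
\[
j=x^Tvx,\qquad F=\frac{j^2}{12}+\frac{|vx|^2}{6n}.
\]
The Hessian of $F$ is
\[
H=\frac23(vx)(vx)^T+\frac j3\,v+\frac1{3n}\,v^2 .
\]
Fix a smooth even function $\chi$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Using the Euclidean gradient, set
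\[
\Xi=-\kappa\,\nabla\Big[\chi\Big(\frac j\delta\Big)\chi\Big(\frac{|vx|^2}\delta\Big)F\Big],\qquad \varphi(x)=\frac{x+\Xi(x)}{|x+\Xi(x)|}\quad (x\in S^n).
\]

To estimate these objects, let $\rho_0=|j|+|vx|^2+1/n$. Each of $j$ and $|vx|^2$ has gradient of length at most $2\rho_0^{1/2}$ and Hessian of norm at most $2$. On the support of $\Xi$ we have $\rho_0\leq3\delta$, once $n\geq1/\delta$. The product rule therefore gives $|\Xi|+|D\Xi|\leq C\min(\rho_0,\delta)$. For a vector $\zeta\perp x$,
\[
|x+\Xi|^2\,|d\varphi(\zeta)|^2=|\zeta+D\Xi\,\zeta|^2-\frac{\langle\zeta,\,\Xi+D\Xi\,(x+\Xi)\rangle^2}{|x+\Xi|^2}.
\]
Hence $d\varphi^Td\varphi=|x+\Xi|^{-2}(I+S)$ for a symmetric operator $S$ on $x^\perp$ satisfying
\begin{equation}\label{shear}
|S|\leq C\min(\rho_0,\delta),\qquad |S-2\,\Pi\, D\Xi\,\Pi|\leq C\rho_0^2,
\end{equation}
where $\Pi$ is the projection onto $x^\perp$.

We take $\delta$ so small that $|\Xi|,|S|\leq1/2$. Then $\varphi$ is a local diffeomorphism of the simply connected sphere $S^n$, and hence a diffeomorphism. It is odd, and so it descends to $\RP^n$. It depends continuously on $(v,\kappa)$, is unchanged when $v$ is replaced by $-v$, and is the identity when $\kappa=0$. The argument given for \eqref{plain} now shows that
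\begin{equation}\label{flat}
u_{a,b}=T_a\circ G_{v,\psi}\circ\Phi\circ\varphi^{-1}
\end{equation}
satisfies the hypotheses of Proposition \ref{family}.

\subsubsection*{The energy}
Abbreviate $y=y_v$ and $G=G_{v,\psi}$, and regard $\xi=\operatorname{artanh}y$ as a function on $\RP^n$. The map $T_a\circ G\circ\Phi$ induces the tensor $2\gamma^2P^2\big(g_0-(1-\psi'^2)\,\mathsf e\otimes\mathsf e\big)$, where
\[
P=\frac{\cosh\xi}{\cosh\psi(\xi)}\cdot\frac1{\cosh r-w\cdot G(\Phi)\sinh r},\qquad
\mathsf e=\frac{\sqrt2\,(vx-jx)}{\sqrt{1-y^2}} .
\]
Changing variables by $\varphi$, we obtain $\cE(u_{a,b})=\E(P^nK)$, with
\[
K=\Big(\frac1n\tr\big[(I-(1-\psi'^2)\mathsf e\mathsf e^T)(I+S)^{-1}\big]\Big)^{n/2}\det(I+S)^{1/2}.
\]
The inequality $\log\alpha\leq\alpha-1$ shows that $K\leq e^L$, where
\begin{equation}\label{L}
L=\frac12\tr\big[(I+S)^{-1}-I+\log(I+S)\big]-\frac{1-\psi'^2}2\,\mathsf e^T(I+S)^{-1}\mathsf e .
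\end{equation}
The first term differs from $|S|^2/4$ by at most $C|S|^3$. In particular, $K\leq C$.

\subsection{Rayleigh quotient estimate in high dimensions}
To finish the proof of Theorem \ref{thmupper}, we show that all maps \eqref{flat} satisfy
\begin{equation}\label{goal}
\cE(u_{a,b})\leq1+n^{-2}+O(n^{-3}).
\end{equation}

\subsubsection*{Step 1: concentration}
Put $\rho=|y_v|+|y_w|+|vx|^2+1/n$, so that $1/n\leq\rho_0\leq\rho\leq4$. We claim that for some absolute constant $c_0>0$,
\begin{equation}\label{moments}
\E e^{c_0n\rho}\leq C,\qquad\text{and hence}\qquad\E\big(\rho^ke^{c_0n\rho/2}\big)=O(n^{-k})\ \text{ for each fixed }k.
\end{equation}
Indeed, write a standard Gaussian vector in $\R^{n+1}$ as $\zeta=|\zeta|x$. For a symmetric matrix $A$ with $|A|\leq1/4$, Jensen's inequality in the radial variable gives
\[
\E e^{(n+1)x^TAx}\leq\E e^{\zeta^TA\zeta}=\det(I-2A)^{-1/2}\leq e^{\tr A+2|A|^2}.
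\]
Apply this to small multiples of $\pm v$, $\pm w$ and $v^2$, and use H\"older's inequality.

Call a quantity \emph{negligible} if it is exponentially small in $n$, uniformly in $(a,b)$. For an arbitrary M\"obius transformation,
\begin{equation}\label{tail}
\E\big(\ell^{-n}\,\mathbf 1_{\{|\xi|>\delta\}}\big)\quad\text{is negligible.}
\end{equation}
If the size is at least $c_0\delta/4$, this follows from \eqref{decay}. If not, then $\ell^{-n}\leq e^{c_0\delta n/4}$, while the set $\{|\xi|>\delta\}$ has relative measure at most $Ce^{-c_0\delta n/2}$ by \eqref{moments}.

\subsubsection*{Step 2: reduction to small parameters}
If $t\geq\delta$, then $u_{a,b}$ is the map \eqref{plain}. The set $\{\xi\leq t\}$ contributes at most $1$ to its energy, and the rest is negligible by \eqref{tail}. So \eqref{goal} holds in this case.

Assume that $t\leq\delta$. Since $K\leq C$, estimate \eqref{tail} shows that only the band $\{|\xi|\leq\delta\}$ matters. If $r\geq2$, then $T_a\circ G$ consists of two M\"obius transformations of size at least $2-2\delta$, and the energy is negligible by \eqref{decay}.

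Suppose $r_0\leq r\leq2$. The map $G$ moves points of the band by at most $2\delta$, and so $P\leq e^{C\delta}\ell^{-1}$ there, where $\ell$ belongs to $T_a$. Thus the band contributes at most $Ce^{C\delta n}\,\E\ell^{-n}$. By \eqref{decay} this is negligible, provided $\delta$ is small in terms of $r_0$.

\subsubsection*{Step 3: expansion on the band}
There remains the case $t\leq\delta$, $r\leq r_0$. Now $\psi=\tau\xi$ and $1-\psi'^2=\kappa$ on the band. Let $\varepsilon=\tanh r$, and define
\[
Z=L+n\log\frac{\cosh\xi}{\cosh\tau\xi}-n\log\big(1-\varepsilon\, w\cdot G(\Phi)\big)
\]
on the band and $Z=0$ elsewhere. Up to a negligible error,
\begin{equation}\label{reduced}
\cE(u_{a,b})\leq(1-\varepsilon^2)^{n/2}\,\E e^Z .
\end{equation}
On the band we have $|L|\leq C$, $\xi^2\leq C\delta\rho$ and $|w\cdot G(\Phi)|\leq|y_w|+|\xi|\leq C\rho$. Hence, if $r_0$ and $\delta$ are below an absolute threshold,
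\begin{equation}\label{crude}
|Z|\leq C+C(\delta+r_0)n\rho\leq C+c_0n\rho/2 .
\end{equation}
We now fix $r_0$, and then $\delta$.

We claim that, everywhere on $\RP^n$,
\begin{equation}\label{expansion}
Z=\kappa X_1+\kappa^2X_2+\varepsilon X_3+O(n\rho^4+\varepsilon n\rho^2),
\end{equation}
where
\[
X_1=\frac{n+3}2j^2-|vx|^2,\quad X_2=|H|^2-2(vx)^TH(vx),\quad X_3=n\big(y_w-(1-\tau)(v\cdot w)y\big).
\]
Where $\rho\geq\delta/2$ there is nothing to prove, because every term is $O(n)$. Where $\rho<\delta/2$, the point lies in the band and $D\Xi=-\kappa H$. Moreover
\[
|vx|+|\mathsf e|=O(\rho^{1/2}),\qquad |H|=O(\rho),\qquad |Hx|=O(\rho^{3/2}).
\]
So \eqref{shear} and \eqref{L} yield
\begin{align*}
L&=-\frac\kappa2|\mathsf e|^2+\frac14|S|^2+\frac\kappa2\mathsf e^TS\mathsf e+O(\rho^3)\\
&=-\kappa\big(|vx|^2-j^2\big)+\kappa^2X_2+O(\rho^3).
\end{align*}
The second term of $Z$ equals $\kappa ny^2/2+O(n\rho^4)$, and $ny^2=(n+1)j^2$. Since $G(\Phi)=\Phi-(1-\tau)yv+O(\rho^2)$, the third term equals $\varepsilon X_3+O(\varepsilon n\rho^2)$. As $\rho^3\leq n\rho^4$, this proves \eqref{expansion}.

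We have $\E X_3=0$. Also $\E X_1=0$, because $\E j^2=2/((n+1)(n+3))$ and $\E|vx|^2=1/(n+1)$. Furthermore $X_1=O(n\rho^2)$, $X_2=O(\rho^2)$ and $X_3=O(n\rho)$. Insert \eqref{crude} and \eqref{expansion} into the inequality $e^Z\leq1+Z+Z^2/2+|Z|^3e^{|Z|}$. By \eqref{moments},
\begin{equation}\label{second}
\E e^Z\leq1+\kappa^2\,\E\big(X_2+\tfrac12X_1^2\big)+O\big(n^{-3}+\varepsilon/n+\varepsilon^2\big).
\end{equation}

\subsubsection*{Step 4: the leading coefficient}
The spherical mean of a homogeneous polynomial of degree $2k$ is its Gaussian mean divided by $(n+1)(n+3)\cdots(n+2k-1)$. Put $m=\tr v^4\leq1$. Since $\tr v=0$ and $\tr v^2=1$, the Gaussian quadratic forms $Q_k=\zeta^Tv^k\zeta$ satisfy
\begin{gather*}
\E Q_1^2=2,\qquad\E Q_1^4=12+48m,\qquad\E Q_1^2Q_2=2+8m,\\
\E Q_2^2=1+2m,\qquad\E Q_1Q_3=2m,\qquad\E Q_4=m .
\end{gather*}
Expanding the definition of $X_2$ gives
\[
9X_2=-8|vx|^4+j^2-2j\,x^Tv^3x-\frac2n\,x^Tv^4x+\frac2n\,j\tr v^3+\frac m{n^2}.
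\]
Consequently
\[
\E X_2=-\frac{2+7m}{3n^2}+O(n^{-3}),\qquad \frac12\E X_1^2=\frac{1+3m}{n^2}+O(n^{-3}).
\]
The two leading terms add up to $(1+2m)/(3n^2)\leq n^{-2}$. By \eqref{reduced} and \eqref{second}, there is a constant $C'$ such that, up to a negligible error,
\[
\cE(u_{a,b})\leq\exp\Big(\frac1{n^2}+\frac{C'}{n^3}+\frac{C'\varepsilon}n+C'\varepsilon^2-\frac{n\varepsilon^2}2\Big).
\]
When $n\geq4C'$, the last three terms in the exponent add up to at most $C'^2n^{-3}$. This gives \eqref{goal}, and Theorem \ref{thmupper} follows from Proposition \ref{family}. \qed

\section{\bf Proof of Theorem \ref{thmlower}}

\subsection{From Schr\"odinger operators to metrics}
It is easier to prescribe the spectrum of a potential than that of a metric. On surfaces, this observation was exploited by Grigor'yan, Nadirashvili and Sire \cite{GNS16}. In higher dimensions we pass from potentials to metrics by solving an equation of negative Yamabe type, using the method of Kazdan and Warner \cite{KW75}.

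\begin{lemma}\label{potential}
Let $n\geq3$ and $W\in C^\infty(\RP^n)$. Suppose $-\Delta_{g_0}+W$ has at most two negative eigenvalues, and let $Q$ be its quadratic form. If $Q(f)<0$, then some $g\in[g_0]$ satisfies
\[
\lambda_2(g)\Vol(g)^{2/n}\geq\frac{-Q(f)}{\|f\|_{L^{2n/(n-2)}(g_0)}^2}.
\]
\end{lemma}

\begin{proof}
Consider the equation $-\Delta_{g_0}u+Wu+u^{(n+2)/(n-2)}=0$. The lowest eigenvalue of $-\Delta_{g_0}+W$ is negative, and so a small multiple of the positive ground state is a subsolution. A large constant is a supersolution. Hence there is a smooth positive solution $u$. For the metric $g=u^{4/(n-2)}g_0$, integration by parts gives
\[
Q(u\phi)=\int\big(|\nabla\phi|_g^2-\phi^2\big)\,dv_g .
\]
Thus $g$ has at most two eigenvalues below $1$, which means that $\lambda_2(g)\geq1$. Taking $\phi=f/u$ and applying H\"older's inequality, we get
\[
-Q(f)\leq\int\phi^2\,dv_g\leq\Vol(g)^{2/n}\,\|f\|^2_{L^{2n/(n-2)}(g_0)}.\qedhere
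\]
\end{proof}

\subsection{A potential on the cylinder}
Let $n\geq17$. The coordinates $x=(\tanh t,\omega\sech t)$ identify the complement of a point in $\RP^n$ with the quotient of $\R\times S^{n-1}$ by $(t,\omega)\mapsto(-t,-\omega)$. In these coordinates $g_0=\sech^2t\,(dt^2+d\omega^2)$. Define
\[
U(t)=3\mu^2-2n-3\mu(\mu+1)\sech^2(\sqrt3\,t),\qquad\mu=\frac{n+4}6 .
\]
This is a P\"oschl--Teller potential \cite[\S23]{LL77}. The essential spectrum of $-\partial_t^2+U$ begins at $3\mu^2-2n=(n^2-16n+16)/12>0$. Below it lie the simple eigenvalues
\[
E_k=3\mu^2-2n-3(\mu-k)^2,\qquad0\leq k<\mu,
\]
whose eigenfunctions have parity $(-1)^k$. In particular,
\[
E_0=-2n,\qquad E_1=-(n-1),\qquad E_2=-4,\qquad E_3=n-15>0 .
\]
Spherical harmonics of degrees $l=0,1,2$ on $S^{n-1}$ have eigenvalues $0$, $n-1$ and $2n$. Only modes with $k+l$ even descend to the quotient. So on the quotient, $-\partial_t^2-\Delta_\omega+U$ has exactly two negative eigenvalues, namely those with $(k,l)=(0,0)$ and $(2,0)$.

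Let $\phi$ be smooth and compactly supported on the quotient, and put $f=(\cosh t)^{(n-2)/2}\phi$. The $L^{2n/(n-2)}$ norms of $\phi$ and $f$, in the cylindrical and round metrics respectively, are equal. By covariance of the conformal Laplacian, the cylindrical form $\int(|\nabla\phi|^2+U\phi^2)$ equals $\int(|\nabla f|^2+W_0f^2)\,dv_{g_0}$, where
\[
W_0=\frac{n(n-2)}4+\Big(U-\frac{(n-2)^2}4\Big)\cosh^2t .
\]
Since $U<(n-2)^2/4$, the function $W_0$ is bounded above. We may therefore choose $W\in C^\infty(\RP^n)$ with $W\geq W_0$, and with $W=W_0$ on the support of $f$. Functions vanishing near the deleted point are dense in $H^1(\RP^n)$. It follows that $-\Delta_{g_0}+W$ has at most two negative eigenvalues, and Lemma \ref{potential} applies whenever the form is negative at $\phi$.

We let $\phi$ run through cutoff approximations of $\sech^\nu(\sqrt3\,t)$, where
\[
\epsilon=\frac1n,\qquad\nu=\frac n6(1-16\epsilon^2).
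\]
Write $I(\nu)=\int_\R\sech^{2\nu}t\,dt$. Then $\sigma_n=\sigma_{n-1}I(n/2)$, and $\int_\R\sech^{2\nu}t\tanh^2t\,dt=I(\nu)/(2\nu+1)$. For $\phi=\sech^\nu(\sqrt3\,t)$, it follows that
\[
-\int_\R(\phi'^2+U\phi^2)\,dt=\frac{I(\nu)}{\sqrt3}\Big(2n-\frac{3(\mu-\nu)^2}{2\nu+1}\Big)=\frac{2nI(\nu)}{\sqrt3}(1-2\epsilon^2D),
\]
where $D=(1+4\epsilon)^2/(1+3\epsilon-16\epsilon^2)\leq49/36$. With $\nu'=n\nu/(n-2)$, we conclude that
\begin{equation}\label{lower}
\cR_n\geq\Big(\frac{1-2\epsilon^2D}{1+\epsilon}\Big)^{n/2}\frac{I(\nu)^{n/2}}{\sqrt3\;I(\nu')^{(n-2)/2}\,I(n/2)}.
\end{equation}

\subsection{Estimate of the quotient}
From $I(\nu)=\sqrt\pi\,\Gamma(\nu)/\Gamma(\nu+\frac12)$ and Gauss's integral for $\Gamma'/\Gamma$, one has
\[
\log I(\nu)=\frac12\log\frac\pi\nu+J(\nu),\qquad J(\nu)=\int_0^\infty e^{-\nu t}\,\frac{\tanh(t/4)}{2t}\,dt .
\]
The factor $\tanh(t/4)/(2t)$ lies between $\frac18-\frac{t^2}{384}$ and $\frac18$. Since $ne^{-\nu t}\geq(n-2)e^{-\nu't}$, we deduce that
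\[
J(n/2)\leq\frac\epsilon4,\qquad\frac n2J(\nu)-\frac{n-2}2J(\nu')\geq\frac{1-\epsilon}{4\nu}-\frac1{48\nu^3}.
\]
Hence the logarithm of the right side of \eqref{lower} is at least the sum of the five left sides below. For $0<\epsilon\leq1/17$, they satisfy
\begin{align*}
-\frac n2\log(1+\epsilon)-\frac{n-2}4\log(1-2\epsilon)-\frac\epsilon4&\geq-\tfrac12\epsilon-\tfrac12\epsilon^2-\tfrac14\epsilon^3,\\
\frac n2\log(1-2\epsilon^2D)&\geq-\epsilon-5\epsilon^2-18.9\epsilon^3-41\epsilon^4,\\
-\frac12\log(1-16\epsilon^2)&\geq8\epsilon^2+64\epsilon^4,\\
\frac{3\epsilon(1-\epsilon)}{2(1-16\epsilon^2)}&\geq\tfrac32\epsilon-\tfrac32\epsilon^2+24\epsilon^3-24\epsilon^4+360\epsilon^5,\\
-\frac{9\epsilon^3}{2(1-16\epsilon^2)^3}&\geq-\tfrac92\epsilon^3-250\epsilon^5 .
\end{align*}
In the first line, the cubic term of the Taylor series is $-\frac5{24}\epsilon^3$, and the remainder is at least $-0.56\epsilon^4$. In the second line, the left side is at least $-\epsilon D-\epsilon^3D^2/(1-2\epsilon^2D)\geq-\epsilon D-1.9\epsilon^3$, and
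\[
1+5\epsilon+17\epsilon^2+41\epsilon^3-D=\frac{\epsilon^3(12-149\epsilon-656\epsilon^2)}{1+3\epsilon-16\epsilon^2}>0 .
\]
The third and fourth lines follow by truncating series with positive terms. The fifth uses $(1-16\epsilon^2)^{-3}\leq1+55\epsilon^2$, which by convexity in $\epsilon^2$ need only be checked at $\epsilon=1/17$.

Adding the five lines gives
\[
\log\cR_n\geq\epsilon^2+0.35\epsilon^3-\epsilon^4>\epsilon^2,
\]
and so $\cR_n>1+n^{-2}$.

Finally, $17^2\theta_{17}=578\,(17/36)^{17/2}<1$, because $(36/17)^{17/2}>588$. Also $\theta_{n+1}\leq\theta_n/\sqrt2$, so that $n^2\theta_n$ decreases for $n\geq17$. This completes the proof. \qed

\appendix
\section{\bf The truncated volume inequality}
Here we prove Proposition \ref{truncated}. Recall that $\theta_3=\frac14(3/2)^{3/2}=0.4592\ldots$ and $\theta_4=8/25$. Put $\alpha=1-p>0$. We treat small and large M\"obius transformations separately.

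\subsection{Small size}
Assume that $p\geq1/2$ if $n=3$, and that $p\geq16/25$ if $n=4$. The function $\ell^{-n}$ lies above its tangent lines. Taking the tangent at $4/3$ when $n=3$, and at $6/5$ when $n=4$, we find for $\ell\geq1$ that
\begin{align*}
c-\ell^{-3}&\leq0.95(\ell-1)-0.19\leq\tfrac54(\ell-1)^2&&(n=3),\\
c-\ell^{-4}&\leq1.608(\ell-1)-0.1237\leq\tfrac{21}4(\ell-1)^2&&(n=4).
\end{align*}
Next,
\[
\E(\ell-1)^2=(\cosh r-1)^2+\frac{\sinh^2r}N=\frac{\alpha^2}4\Big[\Big(\frac1p-1\Big)^2+\frac1N\Big(\frac1p+1\Big)^2\Big].
\]
This is at most $\alpha^2/2$ when $n=3$ ($N=9$), and at most $\alpha^2/5$ when $n=4$ ($N=14$). So $\E(c-\ell^{-n})_+$ is at most $\frac58\alpha^2$ and $\frac{21}{20}\alpha^2$, respectively.

Now use \eqref{volume}, together with $(1-\beta)^{3/2}\leq1-\frac32\beta+\frac12\beta^2$ for $0\leq\beta\leq1$. When $n=3$ we have $\E z=3/4$ and $\frac23\alpha\leq s\leq\frac13$, and so
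\[
V=(1+s)^{3/2}\big(1-\tfrac32s\big)\leq(1-s^2)^{3/2}\leq1-\tfrac{13}9s^2\leq1-\tfrac{52}{81}\alpha^2 .
\]
When $n=4$ we have $\E z=4/5$, $\E z^2=24/35$ and $\frac34\alpha\leq s\leq\frac13$, and so
\[
V\leq(1+s)^2\big(1-2s+\tfrac{20}{21}s^2\big)\leq(1-s^2)^2\leq1-\tfrac{17}9s^2\leq1-\tfrac{17}{16}\alpha^2 .
\]
Since $\frac{52}{81}>\frac58$ and $\frac{17}{16}>\frac{21}{20}$, in both cases
\[
\E(\ell^{-n}-c)_+\leq V-c+\E(c-\ell^{-n})_+<1-c=\theta_n .
\]

\subsection{A majorant for large size}
The function $(\ell^{-n}-c)_+$ cannot be used in \eqref{compare}, and so we round off its corner. Let $\ell_0=4/3$ if $n=3$, and $\ell_0=6/5$ if $n=4$. Put
\[
\ell_1=\frac{n+1}{n+2}\,\ell_0,\qquad c'=\frac{n+2}{2n+2}\,\ell_1^{-n},
\]
and
\[
h(\ell)=\begin{cases}\ell^{-n}-c',&\ell\leq\ell_1,\\[2pt] \frac12n(n+1)\,\ell_1^{-n-2}(\ell_0-\ell)_+^2,&\ell\geq\ell_1.\end{cases}
\]
Then $h$ is $C^1$ and $h''$ is nonincreasing. The difference $\ell^{-n}-h$ is constant up to $\ell_1$, concave on $[\ell_1,\ell_0]$, and equal to $\ell^{-n}$ beyond $\ell_0$. It is therefore nonincreasing, which gives
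\begin{equation}\label{sandwich}
\max(\ell,\ell_0)^{-n}\leq\ell^{-n}-h(\ell)\leq c'.
\end{equation}
We have $c'=0.514\ldots<c$ when $n=3$, and $c'=3/5<c$ when $n=4$. Hence $h\geq(\ell^{-n}-c)_+$. By \eqref{compare}, it remains to show that $\E h(p+dz)<\theta_n$.

\subsection{Large size in dimension 3}
Let $p\leq1/2$, so that $q\geq3/2$. By \eqref{sandwich},
\[
\E h(p+dz)\leq V-A,\qquad\text{where}\quad A=\E\max(p+dz,4/3)^{-3}.
\]
Put $\beta=p/q$. Then $q^{-2}=\frac32\beta(1-\beta/3)$, and \eqref{volume} reads $V=\theta_3(1-\beta/3)^{3/2}(1+3\beta)$. Thus
\[
V-\theta_3\leq\theta_3\Big(1-\frac\beta3\Big)\Big[\Big(1-\frac\beta6\Big)(1+3\beta)-\Big(1+\frac\beta3\Big)\Big]\leq\frac{5\theta_3}{3q^2}<\frac{0.77}{q^2}.
\]

On the other hand, the density \eqref{density} is at least $4z/\pi$. The layer cake formula then gives
\[
A\geq\frac1{q^3}+\frac6{\pi d^2}\int_{4/3}^q\frac{(\ell-p)^2}{\ell^4}\,d\ell
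\geq\frac1{q^3}+\frac6{\pi q^2}\Big(\frac{1-3p/4}\eta\Big)^2\Big(\frac34-\frac1q\Big).
\]
Since $1/\eta=(1+p^2/2)/(1-p^2)\geq1+\frac32p^2$ and $p\leq 1/2$, we have
\[
\frac{1-3p/4}\eta\geq1-\frac34p+\frac{15}{16}p^2\geq0.85 .
\]
As $\frac6\pi(0.85)^2>\frac43$, it follows that $q^2A\geq1-\frac1{3q}\geq\frac79>0.77$. Hence $V-A<\theta_3$.

\subsection{Large size in dimension 4}
Let $p\leq16/25$, so that $\alpha\geq9/25$. Here $d=5(1-p^2)/(8p)$. The function $h(p+dz)$ vanishes for $z\geq z_0$, where
\[
z_0=\frac{6/5-p}d\leq\min(1,2p).
\]
Write $(1-z)^{-1/2}=1+zk(z)$. The function $k$ is increasing and convex, with
\[
k(0)=\frac12,\qquad30\int_0^1k(\tau)\,\tau^2(1-\tau)^2\,d\tau=\frac{13}{14}.
\]
By convexity, its mean value on $[0,z_0]$ with respect to the weight $z^2(z_0-z)^2$ is at most
\[
\frac{1-z_0}2+\frac{13}{14}z_0\leq\frac12+\frac67p\leq\frac23(1+p).
\]
The quotient $h(\ell)/(\ell_0-\ell)^2$ is nonincreasing on $(0,\ell_0)$, because $h''$ is. Chebyshev's integral inequality for the above weight, applied to the term containing $k$, now yields
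\begin{equation}\label{cheb}
\frac{4d^2}3\,\E h(p+dz)\leq I_1+\frac{2(1+p)}{3d}\,I_2,\qquad I_i=\int_p^{6/5}h(\ell)(\ell-p)^i\,d\ell .
\end{equation}

In this dimension, $h=\ell^{-4}-3/5$ on $(0,1]$ and $h=10(6/5-\ell)^2$ on $[1,6/5]$. Direct integration gives
\begin{align*}
I_1&=\frac{4d^2}3\,\theta_4-\Big(\frac7{15}\alpha^2-\frac2{75}\alpha-\frac1{750}\Big),\\
pI_2&=\frac15\alpha^4+\frac8{75}\alpha^3+\frac3{125}\alpha^2+\frac8{3125}\alpha+\frac1{9375}.
\end{align*}
For $\alpha\geq9/25$, the expression in parentheses is at least $0.38\alpha^2$. The quotient $pI_2/\alpha^3$ is convex in $\alpha$. It equals $1/3$ at $\alpha=1$ and is less than $0.27$ at $\alpha=9/25$, and so $pI_2\leq\alpha^3/3$. The last term in \eqref{cheb} is therefore at most $\frac{16}{45}\alpha^2<0.38\alpha^2$. We conclude that $\E h(p+dz)<\theta_4$, and Proposition \ref{truncated} is proved. \qed

\begin{thebibliography}{99}

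\bibitem{CE03}
B. Colbois and A. El Soufi.
\emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'.}
Ann. Global Anal. Geom. 24 (2003), 337--349.

\bibitem{EG25}
M. Eddaoudi and A. Girouard.
\emph{Upper bounds for the second nonzero eigenvalue of the Laplacian via folding and conformal volume.}
arXiv:2501.08761.

\bibitem{EI86}
A. El Soufi and S. Ilias.
\emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme.}
Math. Ann. 275 (1986), 257--267.

\bibitem{FL20}
P. Freitas and R. S. Laugesen.
\emph{Two balls maximize the third Neumann eigenvalue in hyperbolic space.}
arXiv:2009.09980.

\bibitem{GNP09}
A. Girouard, N. Nadirashvili and I. Polterovich.
\emph{Maximization of the second positive Neumann eigenvalue for planar domains.}
J. Differential Geom. 83 (2009), 637--661.

\bibitem{GNS16}
A. Grigor'yan, N. Nadirashvili and Y. Sire.
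\emph{A lower bound for the number of negative eigenvalues of Schr\"odinger operators.}
J. Differential Geom. 102 (2016), 395--408.

\bibitem{Ka26}
F. Kang.
\emph{An upper bound for the second conformal eigenvalue on 2-tori.}
arXiv:2612.02700.

\bibitem{Kar21}
M. Karpukhin.
\emph{Index of minimal spheres and isoperimetric eigenvalue inequalities.}
Invent. Math. 223 (2021), 335--377.

\bibitem{KS20}
M. Karpukhin and D. L. Stern.
\emph{Min-max harmonic maps and a new characterization of conformal eigenvalues.}
arXiv:2004.04086.

\bibitem{KW75}
J. L. Kazdan and F. W. Warner.
\emph{Scalar curvature and conformal deformation of Riemannian structure.}
J. Differential Geom. 10 (1975), 113--134.

\bibitem{K22}
H. N. Kim.
\emph{Maximization of the second Laplacian eigenvalue on the sphere.}
Proc. Amer. Math. Soc. 150 (2022), 3501--3512.

\bibitem{K24}
H. N. Kim.
\emph{Upper bound on the second Laplacian eigenvalue on real projective space.}
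arXiv:2401.13862.

\bibitem{LL77}
L. D. Landau and E. M. Lifshitz.
Quantum Mechanics: Non-Relativistic Theory. Third edition, Pergamon Press, 1977.

\bibitem{LY82}
P. Li and S.-T. Yau.
\emph{A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces.}
Invent. Math. 69 (1982), 269--291.

\bibitem{N02}
N. Nadirashvili.
\emph{Isoperimetric inequality for the second eigenvalue of a sphere.}
J. Differential Geom. 61 (2002), 335--340.

\bibitem{NP18}
N. Nadirashvili and A. Penskoi.
\emph{An isoperimetric inequality for the second non-zero eigenvalue of the Laplacian on the projective plane.}
Geom. Funct. Anal. 28 (2018), 1368--1393.

\bibitem{P14}
R. Petrides.
\emph{Maximization of the second conformal eigenvalue of spheres.}
Proc. Amer. Math. Soc. 142 (2014), 2385--2394.

\bibitem{P22}
R. Petrides.
\emph{Maximizing one Laplace eigenvalue on $n$-dimensional manifolds.}
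arXiv:2211.15636.

\bibitem{Pi26}
A. Pigazzini.
\emph{The Kao--Lai--Osting conjecture for the second Laplace eigenvalue on Riemannian two-tori.}
arXiv:2611.31024.

\bibitem{SB03}
G. J. Sz\'ekely and N. K. Bakirov.
\emph{Extremal probabilities for Gaussian quadratic forms.}
Probab. Theory Related Fields 126 (2003), 184--202.

\bibitem{V26}
D. Vinokurov.
\emph{Eigenvalue optimization in higher dimensions and $p$-harmonic maps.}
arXiv:2601.17896.

\end{thebibliography}

\end{document}
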